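# The exact perturbation threshold for basis pursuit under restricted isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herman and Strohmer proved that basis pursuit is stable when the decoder uses a perturbed matrix $A+E$, provided $(1+\delta_{2K})(1+\varepsilon)^2<\sqrt2$. Here $\varepsilon$ is the relative size of $E$ on sparse vectors. We determine the exact set of pairs $(\delta,\varepsilon)$ that guarantee uniform stable recovery, for restricted isometry of every order $tK$. We also find the optimal noise constant for feasible points that do not increase the $\ell_1$ norm, and the optimal approximation constant of equality-constrained basis pursuit. The results extend to low-rank matrices.

## 1. Setting and previous results

Scalars are real or complex, and $\|\cdot\|$ is the Euclidean norm. Fix integers $K\ge1$ and $s\ge2$, and put $t=s/K$. Matrices have $n\ge\max(K,s)$ columns. We write:

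- $\delta_s(A)$ for the least $\delta$ such that $(1-\delta)\|x\|^2\le\|Ax\|^2\le(1+\delta)\|x\|^2$ for all $s$-sparse $x$;
- $\|B\|^{(s)}$ for the maximum of $\|Bx\|$ over $s$-sparse unit vectors;
- $\sigma_K(x)$ for the $\ell_1$ distance from $x$ to the $K$-sparse vectors.

Call $(A,E)$ **$(\delta,\varepsilon)$-admissible** if
$$\delta_s(A)\le\delta,\qquad \|E\|^{(s)}\le\varepsilon\|A\|^{(s)}.$$
One observes $y=Ax+e$, knows only $\hat A=A+E$, and solves
$$\min\|z\|_1\quad\text{subject to}\quad\|\hat Az-y\|\le\eta. \tag{BP}$$
The signal $x$ is feasible exactly when $\eta\ge\|Ex-e\|$. For such $\eta$ one wants
$$\|z-x\|\le C_0\,\frac{\sigma_K(x)}{\sqrt K}+C_1\eta, \tag{1}$$
with constants depending only on $t,\delta,\varepsilon$.

Herman and Strohmer [1, Theorem 2] proved (1) for $t=2$ under the condition
$$(1+\delta)(1+\varepsilon)^2<\sqrt2. \tag{2}$$
They also assume that $x$ has a small tail. This assumption serves only to produce an explicit $\eta\ge\|Ex\|+\|e\|$.

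For $E=0$ the sharp condition is $\delta<\delta_*(t)$, where
$$\delta_*(t)=\frac t{4-t}\quad(t\le4/3),\qquad \delta_*(t)=\sqrt{\frac{t-1}t}\quad(t\ge4/3).$$
This is due to Cai and Zhang [2] and Zhang and Li [3]. The counterexample for $t=2$ is due to Davies and Gribonval [4]. R. Y. Zhang [5] recently obtained the same threshold for the LASSO, also with $E=0$.

For $E\ne0$, the argument of [1] and its extensions, such as [6], bounds the isometry constant of $\hat A$ and then runs an unperturbed proof. Combined with [2], this route gives, for $t=2$,
$$(1+\delta)(1+\varepsilon)^2<1+1/\sqrt2. \tag{3}$$
Rescaling $\hat A$, as in Foucart and Lai [7], does better. The restricted singular values of $\hat A$ lie between $\sqrt{1-\delta}-\varepsilon\sqrt{1+\delta}$ and $(1+\varepsilon)\sqrt{1+\delta}$. The theorem of [2] applies when their ratio is below $1+\sqrt2$, that is, when
$$\varepsilon<\frac1{\sqrt2}\left(\sqrt{\frac{1-\delta}{1+\delta}}-(\sqrt2-1)\right). \tag{4}$$
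This is the strongest condition I know to follow from earlier work. It is not sharp for any $\delta<1/\sqrt2$.

## 2. Results

Assume throughout that $0<\delta<\delta_*(t)$. Put $\mu=2\delta/(1+\delta)$ and
$$D_\mu=\{(p,q):\ 0\le q\le p,\ \ \min(t,1)\,p^2+(t-1)_+\,q^2\le\mu\}.$$
Then
$$\min_{D_\mu}(1-p^2-pq)=\Gamma:=\frac{1-\delta/\delta_*(t)}{1+\delta}>0. \tag{5}$$
Indeed, for $t\le1$ the minimum is at $p=q=\sqrt{\mu/t}$. For $t>1$ one maximizes $\mu(1+r)/(1+(t-1)r^2)$ over $r=q/p\in[0,1]$, and the maximizer is $r=\min\{1,\sqrt{t/(t-1)}-1\}$.

For $(p,q)\in D_\mu$ and $\rho>0$, set
$$a=\sqrt{1-p^2},\qquad F(\rho)=a-\frac{\rho pq}a,\qquad G(\rho)=\sqrt{1+\frac{\rho^2q^2}{a^2}}.$$
The dependence on $(p,q)$ is suppressed. Expanding gives
$$G(\rho)^2-(p+\rho q)^2=F(\rho)^2. \tag{6}$$
With $D_1$ denoting the same set for $\mu=1$, put
$$\beta(\rho)=\max_{D_1}(p+\rho q)=\begin{cases}(1+\rho)/\sqrt t,&t\le1+\rho,\\ \sqrt{1+\rho^2/(t-1)},&t\ge1+\rho.\end{cases}$$
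The threshold is
$$\boxed{\ \varepsilon_*(t,\delta)=\frac1{\beta(1)}\ \min_{(p,q)\in D_\mu}\frac{1-p^2-pq}{\sqrt{1-p^2}}.\ }$$

For a vector $h$, let $T$ index its $K$ largest entries in modulus, and put
$$d(h)=\big(\|h_{T^c}\|_1-\|h_T\|_1\big)_+/\sqrt K.$$
Call $s$ *regular* if $s$ is even or $s\ge2K$. Regularity affects only the constant $C_0$ below.

**Theorem 1 (recovery).** Let $0\le\varepsilon<\varepsilon_*(t,\delta)$, and define
$$\gamma=\min_{D_\mu}\frac{F(1)-\varepsilon\beta(1)}{G(1)}\in(0,1],\qquad \lambda=\frac\varepsilon{\sqrt t}+\max_{D_\mu}\frac{q(p+\gamma)}a.$$
If $s$ is not regular, take $\lambda=(1+\varepsilon)\max(1,t^{-1/2})$ instead. Every $(\delta,\varepsilon)$-admissible pair satisfies
$$\gamma\|h\|\le\frac{\|\hat Ah\|}{\sqrt{1+\delta}}+\lambda\,d(h)\qquad\text{for all }h. \tag{7}$$
Consequently (1) holds with
$$C_0=\frac{2\lambda}\gamma,\qquad C_1=\frac2{\gamma\sqrt{1+\delta}},$$
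for every $x$, every $\eta\ge\|Ex-e\|$, and every feasible $z$ with $\|z\|_1\le\|x\|_1$. In particular it holds for every minimizer of (BP).

**Theorem 2 (optimality).** Fix a rational $t>0$, and let $K$ vary with $s=tK$.

**(a)** If $\varepsilon>\varepsilon_*$, there are a real admissible pair and a $K$-sparse $x$ with $Ex=0$, such that $x$ does not solve (BP) with $e=0$ and $\eta=0$.

**(b)** If $\varepsilon<\varepsilon_*$, Theorem 1 is false with any smaller $C_1$, whatever the value of $C_0$.

**(c)** Let $\varepsilon<\varepsilon_*$. For $(p,q)\in D_\mu$, with $q>0$ if $\varepsilon=0$, let $\rho_*>1$ be the unique solution of $F(\rho)=\varepsilon\beta(\rho)$. For regular $s$ and $\eta=0$, the best constant in (1) for minimizers of (BP) is
$$C_0^*=\sup_{(p,q)}\frac{2G(\rho_*)}{\rho_*-1}.$$
It has order $1/(\varepsilon_*-\varepsilon)$ as $\varepsilon\uparrow\varepsilon_*$.

The admissible classes increase with $\varepsilon$, so (c) also excludes uniform constants at $\varepsilon=\varepsilon_*$. Hence **(BP) satisfies (1) uniformly over admissible pairs if and only if $\varepsilon<\varepsilon_*(t,\delta)$.**

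### Comparison with earlier bounds

For orders $K$ and $2K$ the threshold is
$$\varepsilon_*(1,\delta)=\frac{1-3\delta}{2\sqrt{1-\delta^2}},\qquad \varepsilon_*(2,\delta)=\min_{0\le\phi\le\pi/2}\frac{1-\delta\cos\phi-\delta\sin\phi}{\sqrt{2(1+\delta)(1-\delta\cos\phi)}}.$$
The table gives the tolerated perturbation for $t=2$, rounded to three decimals.

| $\delta$ | Herman–Strohmer (2) | (3) | (4) | exact $\varepsilon_*$ |
|---|---|---|---|---|
| $\to0$ | 0.189 | 0.307 | 0.414 | **0.707** |
| 0.1 | 0.134 | 0.246 | 0.347 | **0.597** |
| 0.4 | 0.005 | 0.104 | 0.170 | **0.302** |
| 0.6 | none | 0.033 | 0.061 | **0.110** |

By (5), $\varepsilon_*\ge\Gamma/\beta(1)$. For $t=2$ this yields the simple sufficient condition
$$(1+\delta)(1+\varepsilon)<1+1/\sqrt2.$$
Even this strictly improves (4). To see it, put $\kappa=\sqrt{(1-\delta)/(1+\delta)}$ and $\kappa_0=\sqrt2-1$. Since $\kappa>\kappa_0$, we have $\Gamma=(\kappa^2-\kappa_0^2)/(2\kappa_0)>\kappa-\kappa_0$.

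The constants improve as well. In the first numerical example of [1], where $\delta=0.1$ and $\varepsilon=0.05$, the pair $(C_0,C_1)$ drops from $(4.47,\,9.06)$ to about $(0.98,\,2.55)$.

To my knowledge, (b) and (c) are new even for $E=0$. In that case
$$C_0^*=\max_{D_\mu}\frac{2q}{1-p^2-pq},\qquad C_1\le\frac{2\sqrt{1+\delta}}{1-\delta/\delta_*}.$$
The last bound is smaller by a factor $\sqrt2$ than the noise constant in [2, Theorem 2.1].

**Scope.** As in [2, 4], sharpness is uniform in $K$, so a fixed small $K$ may allow more. It concerns (1) for all valid noise levels $\eta$, rather than the single radius chosen in [1], which Theorem 1 covers as a special case. Part (b) concerns all feasible $z$ with $\|z\|_1\le\|x\|_1$. I do not claim that $C_1$ is optimal for the minimizer alone, or that the optimal values of $C_0$ and $C_1$ hold simultaneously.

## 3. Two lemmas

Divide $A,E,y,e,\eta$ by $\sqrt{1+\delta}$. This normalization is used from now on. Define the real symmetric bilinear form
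$$Q(x,x')=\operatorname{Re}\big(\langle x,x'\rangle-\langle Ax,Ax'\rangle\big),\qquad Q(x)=Q(x,x).$$
The upper bounds use only the following consequence of admissibility:
$$0\le Q(x)\le\mu\|x\|^2,\qquad\|Ex\|\le\varepsilon\|x\|\qquad\text{for all $s$-sparse }x. \tag{8}$$

The first lemma strengthens the sparse representation of a polytope in [2] by adding an inequality for $Q$, which need not be convex. The construction is the pivotal sampling of Deville and Tillé [8]. Random sparsification of quadratic forms goes back to Maurey's method; see Oliveira [9].

**Lemma 3.** Let $k\ge0$ be an integer. Let $\pi_i\in(0,1]$, for $i\in\operatorname{supp}v$, satisfy $\sum\pi_i\le k$. There is a finitely valued random $k$-sparse vector $W$, supported in $\operatorname{supp}v$, such that
$$\mathbb EW=v,\qquad\mathbb E\|W\|^2=\sum_i\frac{|v_i|^2}{\pi_i},\qquad Q(v)\le\mathbb EQ(W).$$

We call $W$ a *sample* of $v$.

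*Proof.* Start from $\xi=\pi$. While two coordinates $\xi_i,\xi_j$ lie in $(0,1)$, consider the line through $\xi$ in direction $e_i-e_j$. Move to one of the two points where it leaves the unit cube, with probabilities that give the step mean zero. This preserves $\sum\xi_i$ and makes at least one more coordinate integral. If a single fractional coordinate remains, round it to $0$ or $1$ without bias.

The final $\xi$ is a $0$–$1$ vector with mean $\pi$ and at most $\lceil\sum\pi_i\rceil\le k$ ones. Put $W_i=\xi_iv_i/\pi_i$. The first two identities follow.

During the process, the vectors $(\xi_iv_i/\pi_i)_i$ form a martingale with $2$-sparse increments $\Delta_j$. Since $s\ge2$, (8) gives
$$\mathbb EQ(W)=Q(v)+\sum_j\mathbb EQ(\Delta_j)\ge Q(v).\qquad\blacksquare$$

**Lemma 4.** Let $M=\begin{pmatrix}m&c\\c&f\end{pmatrix}\succeq0$ be real.

1. If $M\preceq\operatorname{diag}(d_1,d_2)$, then $d_1c^2\le d_2\,m(d_1-m)$.
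2. For each $b\in\mathbb R^2$ there is $\xi=(p,q)^{\mathsf T}$ in the range of $M$ with $(\xi^{\mathsf T}b)^2=b^{\mathsf T}Mb$, such that $d_2p^2+d_1q^2\le d_1d_2$ whenever $M\preceq\operatorname{diag}(d_1,d_2)$.

*Proof.* For 1, multiply $c^2\le mf$ by $d_1-m$, multiply $c^2\le(d_1-m)(d_2-f)$ by $m$, and add.

For 2, take $\xi=Mb/\sqrt{b^{\mathsf T}Mb}$, or $\xi=0$ if the denominator vanishes. Cauchy–Schwarz gives $\xi\xi^{\mathsf T}\preceq M$. The last inequality says that $\operatorname{diag}(d_1,d_2)-\xi\xi^{\mathsf T}$ has nonnegative determinant. ∎

## 4. Reduction to a scalar problem

This is the main step. It bounds an arbitrary triple $(A,E,h)$ by a model in which $I-A^*A$ and $E$ have rank one and $h$ takes two values.

**Proposition 5.** Assume (8). Let $h\ne0$, and suppose that $s$ is regular or $d(h)=0$. Then there are $R>0$, $\rho\ge1$, $(p,q)\in D_\mu$ and $H\ge G(\rho)$ such that
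$$(\rho-1)R\le d(h),\qquad\|Eh\|\le\varepsilon\beta(\rho)R, \tag{9}$$
$$\|h\|\le RH,\qquad\|Ah\|^2\ge R^2\big(H^2-(p+\rho q)^2\big). \tag{10}$$

*Proof.* Put $\nu=\mu/t$. For $r\ge0$, we have $(r,r)\in D_\mu$ exactly when $r^2\le\nu$.

### Step 1. Splitting $h$

We write $h=R(u+\rho v)$, where $\|u\|=1$ and $u,v$ have disjoint supports. We will establish (9) and the following property:

> **(P)** If $t>1$, then $v$ has a sample $W$ with $|\operatorname{supp}u|+|\operatorname{supp}W|\le s$ and $\mathbb E\|W\|^2\le1/(t-1)$.

Let $R_0=\|h_T\|$ and $\ell=\max(R_0,\|h_{T^c}\|_1/\sqrt K)$. Since $\|h_T\|_1\le\sqrt KR_0$, we have $\ell-R_0\le d(h)$.

**Type I: $\ell\ge(t-1)R_0$.** Take $R=R_0$, $\rho=\ell/R_0$, $u=h_T/R_0$ and $v=h_{T^c}/\ell$. Then $(\rho-1)R\le d(h)$ and $t\le1+\rho$. Also
$$\|v\|_1\le\sqrt K,\qquad\|v\|_\infty\le\frac1{\rho\sqrt K},\qquad\|v\|^2\le\frac1\rho. \tag{11}$$
For an integer $1\le k\le\rho K$, the probabilities $\pi_i=k|v_i|/\sqrt K$ give a $k$-sparse sample $W_k$ of $v$ with $\mathbb E\|W_k\|^2\le K/k$. Taking $k=s-K$ proves (P).

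Next sample $u+\rho v$ with
$$\pi_i=\frac t{1+\rho}\quad(i\in T),\qquad \pi_i=\frac{t\rho\sqrt K|v_i|}{1+\rho}\quad(i\notin T).$$
By (11), these numbers are at most $1$ and sum to at most $s$. The sample $X$ satisfies $\mathbb E\|X\|^2\le(1+\rho)^2/t=\beta(\rho)^2$. Therefore $\|Eh\|/R\le\mathbb E\|EX\|\le\varepsilon\beta(\rho)$, and
$$Q(u+\rho v)\le\mathbb EQ(X)\le\nu(1+\rho)^2. \tag{12}$$

**Type II: $\ell<(t-1)R_0$.** Here $t>2$. We enlarge the head as in [2]. Let
$$\theta=\frac{\sqrt K\,\ell}{s-K},\qquad S=T\cup\{i:|h_i|>\theta\}.$$
From $\|h_{T^c}\|_1\le(s-K)\theta$ we get $\|h_{S^c}\|_1\le(s-|S|)\theta$. In particular $|S|\le s$.

Take $R=\|h_S\|\ge R_0$, $\rho=\max(1,\ell/R)$, $u=h_S/R$ and $v=h_{S^c}/(\rho R)$. Then $\rho<t-1$ and $(\rho-1)R=(\ell-R)_+\le d(h)$.

Sample $v$ with $\pi_i=|h_i|/\theta$. The sample $W$ is $(s-|S|)$-sparse. Since $\rho R\ge\ell$,
$$\mathbb E\|W\|^2=\frac{\theta\|h_{S^c}\|_1}{\rho^2R^2}\le\frac{\theta\sqrt K}\ell=\frac1{t-1}.$$
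This proves (P). Also $\|Eh\|/R\le\varepsilon\,\mathbb E\|u+\rho W\|\le\varepsilon\beta(\rho)$.

**Both types.** Put $m=Q(u)$, $c=Q(u,v)$ and $f=Q(v)$. If $t>1$, apply (8) to real linear combinations of $u$ and the sample $W$ in (P), and average. With $\bar f=\mathbb EQ(W)\ge f$, this gives
$$0\preceq\begin{pmatrix}m&c\\c&\bar f\end{pmatrix}\preceq\operatorname{diag}\Big(\mu,\frac\mu{t-1}\Big),\qquad c^2\le\frac{m(\mu-m)}{t-1}. \tag{13}$$
The last inequality is Lemma 4(1). It remains to prove (10).

### Step 2. Type I with $m\le\nu$

We first show that
$$\rho c\le\rho\nu+\tfrac12(\nu-m). \tag{14}$$

If $t\ge2$, then $0\le m\le\nu\le\mu/2$. So (13) gives $c^2\le\nu(\mu-\nu)/(t-1)=\nu^2$, and (14) follows.

If $t<2$, put $j=\lceil s/2\rceil\le K$ and $k=\lfloor s/2\rfloor\ge1$. Let $U$ be a sample of $u$ with $\pi_i=j/K$, independent of $W_k$. Put $\bar m=\mathbb EQ(U)\ge m$. Independence gives $\mathbb EQ(U,W_k)=c$.

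Average (8) over linear combinations of $U$ and $W_k$. Lemma 4(1), with $d_1=\mu K/j$ and $d_2=\mu K/k$, then gives
$$c^2\le\bar m\Big(\nu+\frac jk(\nu-\bar m)\Big).$$
Both factors are nonnegative, because $0\le\bar m\le d_1$. By the arithmetic–geometric mean inequality,
$$c\le\nu+\frac{j-k}{2k}(\nu-\bar m)\le\nu+\frac{j-k}{2k}(\nu-m).$$
If $s$ is even, then $j=k$. If $s$ is odd, then $d(h)=0$ by hypothesis, so $\rho=1$; moreover $(j-k)/(2k)\le1/2$. This proves (14).

*Suppose $\nu(1+\rho)\ge1$.* Take $p=q=(1+\rho)^{-1/2}$ and $H=G(\rho)=\sqrt{1+\rho}$. Then $\|h\|\le RH$ by (11). The second inequality in (10) has right side zero.

*Suppose $\nu(1+\rho)<1$.* Take $p=q=\sqrt\nu$ and $H=\max(G(\rho),\|h\|/R)$. If $H=\|h\|/R$, then (10) follows from (12). Otherwise, by (6), it suffices to show that $\|Ah\|/R\ge F(\rho)$, which is positive here.

Put $\omega=\nu-m\ge0$ and $B=1-\nu-\rho\nu\in(0,1-\nu]$. Cauchy–Schwarz against $Au$, followed by (14), gives
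$$\frac{\|Ah\|}R\ge\frac{1-m-\rho c}{\sqrt{1-m}}\ge\frac{B+\omega/2}{\sqrt{1-\nu+\omega}}\ge\frac B{\sqrt{1-\nu}}=F(\rho).$$
The last inequality holds because
$$B+\frac\omega2\ge B\Big(1+\frac\omega{2(1-\nu)}\Big)\ge B\sqrt{1+\frac\omega{1-\nu}}.$$

### Step 3. Type II, or Type I with $m>\nu$

Here $t>1$. Indeed, if $t\le1$ we are in Type I, and sampling $u$ with $\pi_i=t$ gives $m\le\nu$.

Define
$$f'=\max(f,c^2/m),\qquad M=\begin{pmatrix}m&c\\c&f'\end{pmatrix},\qquad\tau=\|Av\|^2+f',\qquad H^2=1+\rho^2\tau.$$
If $m=0$, then $c=0$ by (13), and we read $c^2/m$ as $0$.

By (13), $f'\le\bar f$ and $0\preceq M\preceq\operatorname{diag}(\mu,\mu/(t-1))$. Since $f'\ge f$, we have $\tau\ge\|v\|^2$, so $\|h\|\le RH$.

The real Gram matrix of $Au,Av$ equals $\operatorname{diag}(1,\tau)-M$. Hence $M\preceq\operatorname{diag}(1,\tau)$. With $b=(1,\rho)^{\mathsf T}$, we also get $\|Ah\|^2/R^2=H^2-b^{\mathsf T}Mb$. Lemma 4(2) supplies $(p,q)$ in the range of $M$ with
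$$\frac{\|Ah\|^2}{R^2}=H^2-(p+\rho q)^2,\qquad p^2+(t-1)q^2\le\mu,\qquad\tau p^2+q^2\le\tau. \tag{15}$$
For a point of $D_\mu$, the last inequality says exactly that $H\ge G(\rho)$. So we only need to arrange $0\le q\le p$.

If $|q|\le|p|$, replace $(p,q)$ by $(|p|,|q|)$. This cannot decrease $(p+\rho q)^2$, and we are done.

Suppose $|q|>|p|$. Put $r=|p+\rho q|/(1+\rho)$. By convexity,
$$r^2\le q^2,\qquad(1+\rho)r^2\le p^2+\rho q^2. \tag{16}$$
We claim that $r^2\le\nu$ and $\rho\tau\le1$.

- In Type II we have $t-1>\rho$, so (15) and (16) give $tr^2\le p^2+(t-1)q^2\le\mu$. By Jensen's inequality,
$$\tau\le\mathbb E\|AW\|^2+\mathbb EQ(W)=\mathbb E\|W\|^2\le\frac1{t-1}\le\frac1\rho.$$
- In Type I we have $m>\nu$, so (13) gives $c^2\le m\nu<m^2$. If $f'=c^2/m$, the range of $M$ would be spanned by $(m,c)$, contradicting $|q|>|p|$. Hence $f'=f$. Then $\tau=\|v\|^2\le1/\rho$ by (11), and $(1+\rho)^2r^2=Q(u+\rho v)\le\nu(1+\rho)^2$ by (12).

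Thus $(r,r)\in D_\mu$. By (15) and (16),
$$\tau\ge\tau(p^2+\rho q^2)+(1-\rho\tau)q^2\ge\tau r^2+r^2.$$
Replacing $(p,q)$ by $(r,r)$ leaves $(p+\rho q)^2$ unchanged and completes the proof. ∎

## 5. Proof of Theorem 1

We have $\gamma>0$ because $\varepsilon<\varepsilon_*$. Taking $p=q=0$ shows that $\gamma\le1$.

Let $h\ne0$. Suppose first that $s$ is regular or $d(h)=0$, and apply Proposition 5. Since $\gamma\le1$, the function $H\mapsto\sqrt{H^2-(p+\rho q)^2}-\gamma H$ is nondecreasing. So (6), (9) and (10) give
$$\frac{\|\hat Ah\|-\gamma\|h\|}R\ge F(\rho)-\varepsilon\beta(\rho)-\gamma G(\rho).$$
At $\rho=1$ the right side is nonnegative, by the definition of $\gamma$. This settles the case $d(h)=0$.

As functions of $\rho$, the quantities $F,\beta,G$ are Lipschitz with constants $pq/a$, $1/\sqrt t$ and $q/a$. For regular $s$, the right side is therefore at least $-\lambda(\rho-1)$. Now (9) gives (7).

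Suppose that $s$ is not regular and $d(h)>0$. Form $h'$ by increasing the modulus of each entry of $h_T$ by $d(h)/\sqrt K$. Then $d(h')=0$ and $\|h'\|\ge\|h\|$. The vector $h'-h$ is $K$-sparse with norm $d(h)$. Sampling it with $\pi_i=\min(t,1)$ gives $\|\hat A(h'-h)\|\le\lambda d(h)$. Hence
$$\gamma\|h\|\le\|\hat Ah'\|\le\|\hat Ah\|+\lambda d(h).$$

Finally let $h=z-x$. Both $x$ and $z$ are feasible, so $\|\hat Ah\|\le2\eta$. Let $S$ index the $K$ largest entries of $x$. From $\|x+h\|_1\le\|x\|_1$ and the triangle inequality,
$$\|h_{S^c}\|_1-\|h_S\|_1\le2\sigma_K(x).$$
Replacing $S$ by $T$ can only decrease the left side. Thus
$$d(h)\le2\sigma_K(x)/\sqrt K. \tag{17}$$
Substituting in (7) and undoing the normalization proves (1). ∎

## 6. Proof of Theorem 2

### The extremal family

As in [2, 4], we let $A$ be the projection orthogonal to a vector that takes two values. We pair it with a rank-one perturbation.

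Call $(p,q)\in D_\mu$ *good* if $q>0$ and $a^2/q^2$ is rational. Good points are dense in $D_\mu$. Given one, choose an arbitrarily large $K\ge2$ for which $N=Ka^2/q^2$ is an integer and $s=tK$ is even.

Work in $\mathbb R^{K+N}$, and in this section let $T=\{1,\dots,K\}$. Put
$$w=\frac{p\mathbf 1_T+q\mathbf 1_{T^c}}{\sqrt K},\qquad A=I-ww^{\mathsf T}.$$
Then $\|w\|=1$, and any $s$ entries of $w$ have squared norm at most $\mu$. So $0\le Q(x)\le\mu\|x\|^2$ on $s$-sparse vectors. Also $\|A\|^{(s)}=1$, because $A$ fixes $e_1-e_2$. After undoing the normalization, $(A,E)$ is therefore admissible whenever $\|E\|^{(s)}\le\varepsilon$.

Let
$$u=\frac{\mathbf 1_T}{\sqrt K},\qquad v=\frac{\sqrt K}N\mathbf 1_{T^c},\qquad h_\rho=u+\rho v.$$
Then $\|u\|_1=\|v\|_1=\sqrt K$ and $\langle w,h_\rho\rangle=p+\rho q$. Using (6),
$$\|h_\rho\|=G(\rho),\qquad\|Ah_\rho\|=|F(\rho)|.$$

Let $(p',q')\in D_1$ attain $\beta(\rho)$, and put $g_\rho=(p'\mathbf 1_T+q'\mathbf 1_{T^c})/\sqrt K$. Any $s$ entries of $g_\rho$ have norm at most $1$, and $\langle g_\rho,h_\rho\rangle=\beta(\rho)$.

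### Part (a)

Choose a good point with $0<F(1)<\varepsilon\beta(1)$. Let $h=h_{1-1/K}$, and let $g$ be $g_1$ with the sign of its first entry reversed. As $K\to\infty$, we have $\|Ah\|\to F(1)$ and $\langle g,h\rangle\to\beta(1)$. So for large $K$ the matrix
$$E=-\frac{Ah\,g^{\mathsf T}}{\langle g,h\rangle}$$
satisfies $\|E\|^{(s)}\le\varepsilon$ and $\hat Ah=0$.

Let $x=-(K-1,1,\dots,1,0,\dots,0)$, with support $T$. Then $\langle g,x\rangle=0$, so $Ex=0$ and $\hat A(x+h)=Ax$. But
$$\|x+h\|_1=\|x\|_1-1/\sqrt K.$$
Thus $x$ is not a minimizer.

### Part (b)

For a good point, let $h=h_1$ and $E=-\varepsilon\,Ah\,g_1^{\mathsf T}/\|Ah\|$. Then $\|E\|^{(s)}\le\varepsilon$ and $\|\hat Ah\|=F(1)-\varepsilon\beta(1)$.

Take $x=-u$, $z=v$, $y=\hat A(x+z)/2$ and $\eta=\|\hat Ah\|/2$. Both $x$ and $z$ are feasible, $\|z\|_1=\|x\|_1$, and $\sigma_K(x)=0$. Moreover,
$$\frac{\|z-x\|}\eta=\frac{2G(1)}{F(1)-\varepsilon\beta(1)}.$$
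The supremum over good points is $2/\gamma$. This is $C_1$ after undoing the normalization.

### Part (c)

If $q>0$ or $\varepsilon>0$, the function $F(\rho)-\varepsilon\beta(\rho)$ is positive at $\rho=1$ and decreases strictly to $-\infty$. So $\rho_*$ is well defined and continuous in $(p,q)$.

*Upper bound.* When $\eta=0$, the error $h=z-x$ satisfies $Ah=-Eh$. If $h\ne0$, Proposition 5 gives
$$G(\rho)\le H\le L(\rho):=\sqrt{(p+\rho q)^2+\varepsilon^2\beta(\rho)^2}.$$
By (6), $F(\rho)\le\varepsilon\beta(\rho)$. This excludes $q=\varepsilon=0$ and shows that $\rho\ge\rho_*$.

For $p,q\ge0$, the ratio $(p+\rho q)/(\rho-1)$ is nonincreasing on $(1,\infty)$. The same therefore holds for $\beta(\rho)/(\rho-1)$ and $L(\rho)/(\rho-1)$. Also $L(\rho_*)=G(\rho_*)$ by (6). Using (9), (10) and (17),
$$\|h\|\le\frac{L(\rho)}{\rho-1}\,d(h)\le\frac{G(\rho_*)}{\rho_*-1}\,d(h)\le C_0^*\frac{\sigma_K(x)}{\sqrt K}.$$

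*Lower bound.* For a good point, put $\rho=\rho_*$, $h=h_\rho$, $g=g_\rho$ and $E=-Ah\,g^{\mathsf T}/\beta(\rho)$. Then $\|E\|^{(s)}\le\varepsilon$ and
$$\hat A=A\big(I-hg^{\mathsf T}/\beta(\rho)\big).$$
The second factor projects onto $g^\perp$ along $h$. Since $\ker A=\operatorname{span}w$ and $\langle g,w\rangle>0$, it follows that $\ker\hat A=\operatorname{span}h$.

Choose $S\subset T^c$ with $|S|=\lfloor N(\rho-1)/(2\rho)\rfloor+1$. Then $T\cup S$ carries more than half of $\|h\|_1$. Take $x=-h_{T\cup S}$, $y=\hat Ax$ and $\eta=0$. The feasible points are $x+\alpha h$, and
$$\|x+\alpha h\|_1=|1-\alpha|\,\|h_{T\cup S}\|_1+|\alpha|\,\|h_{(T\cup S)^c}\|_1.$$
The unique minimizer has $\alpha=1$, so its error is $G(\rho)$. On the other hand,
$$\frac{\sigma_K(x)}{\sqrt K}\le\frac{\rho|S|}N\longrightarrow\frac{\rho-1}2\qquad(K\to\infty).$$
By density of good points, no constant below $C_0^*$ is valid.

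*Growth near the threshold.* At a point minimizing $F(1)$,
$$\varepsilon\beta(\rho_*)=F(\rho_*)\le F(1)=\varepsilon_*\beta(1).$$
The function $\beta$ is convex with positive slope at $1$. Hence $\rho_*-1=O(\varepsilon_*-\varepsilon)$, and $C_0^*$ is at least of order $1/(\varepsilon_*-\varepsilon)$.

Conversely, (5) gives $q^2\le pq<a^2$, so $G(1)\le\sqrt2$. Thus $\gamma\ge\beta(1)(\varepsilon_*-\varepsilon)/\sqrt2$, and $C_0^*\le2\lambda/\gamma=O(1/(\varepsilon_*-\varepsilon))$. ∎

**Remark.** The counterexample in (a) can be made strongly underdetermined. The range of $E$ lies in that of $A$, so both can be written with $K+N-1$ rows, and $A$ then has full row rank. Now pass to $A\oplus A'$ and $E\oplus0$, where $A'$ is any wide matrix satisfying the same isometry bounds. Admissibility and failure are preserved. Making $A'$ wide enough also makes the ratio of spectral norms $\|E\|/\|A\|$ arbitrarily small.

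## 7. Low-rank matrices

**Theorem 6.** Theorems 1 and 2 hold for linear maps on matrices, with sparsity replaced by rank, $\ell_1$ by the nuclear norm $\|\cdot\|_*$, and the Euclidean norm of signals by the Frobenius norm. The quantities $d$ and $\sigma_K$ are evaluated on singular values.

*Proof.* We use the reduction of Oymak, Mohan, Fazel and Hassibi [10]. Given a matrix $Y$, take a singular value decomposition $Y=U\operatorname{diag}(h)V^*$. The maps
$$x\mapsto\mathcal A(U\operatorname{diag}(x)V^*),\qquad x\mapsto\mathcal E(U\operatorname{diag}(x)V^*)$$
satisfy (8). So Proposition 5 and (7) apply to $h$.

Write $\operatorname{sv}$ for the ordered vector of singular values. Mirsky's inequality states that
$$\|X+Y\|_*\ge\|\operatorname{sv}(X)-\operatorname{sv}(Y)\|_1.$$
If $\|X+Y\|_*\le\|X\|_*$, the proof of (17) therefore applies to $\operatorname{sv}(X)$ and $-\operatorname{sv}(Y)$. This proves all the upper bounds.

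For the lower bounds, let $\mathcal A$ and $\mathcal E$ act on the diagonal of a square matrix as $A$ and $E$ do in Section 6. On the off-diagonal part, let $\mathcal A$ be the identity and $\mathcal E$ be zero.

If $X$ has rank at most $s$, von Neumann's trace inequality bounds $|\langle\operatorname{diag}(g),X\rangle|$ by $\|X\|_F$ times the norm of the $s$ largest entries of $g$. The same holds for $w$. Hence the pair is admissible. The kernel of $\mathcal A+\mathcal E$ consists of diagonal matrices, so all three examples carry over unchanged. ∎
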